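# Arbitrary factors of bivariate quaternionic polynomials and optimal real multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frischauf, Lubbes and Schröcker characterized the primitive bivariate quaternionic polynomials that have a univariate linear left or right factor. We extend their algebraic and geometric criteria to factors of any bidegree in any position. To each divisor of the norm we attach a non-negative integer, which vanishes exactly when the divisor is the norm of a right factor. If the norm is a product of univariate polynomials, these integers give rise to two partitions, and we show that the pairs that occur are those of the Gale–Ryser theorem. As an application we determine, for every bidegree, the optimal degree of the univariate real multiplier in a theorem of Lercher and Schröcker. In bidegree $(n,n)$ it equals $n\lfloor n^2/4\rfloor$.

**Keywords:** quaternionic polynomials, factorization, vector bundles, jumping lines, Gale–Ryser theorem

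**MSC2010:** 12D05, 16S36, 14J60

## 1 Introduction

Two questions guide this article. Their precise forms appear in §1.2–§1.4.

1. *Which factorizations of the norm of a bivariate quaternionic polynomial come from factorizations of the polynomial itself?*
2. *If the norm is a product of univariate polynomials, how far is the polynomial from being a product of univariate linear factors?*

Frischauf, Lubbes and Schröcker [4, Theorem I] answered the first question when a single univariate quadratic factor of the norm is split off. We answer it for all factorizations of the norm (Theorem I and Corollary 1). As in [4], the polynomial is assumed to be primitive. Repeated factors of the norm and base points are allowed.

For the second question, we measure the distance by the degree of a real polynomial by which one has to multiply. Theorem II and Corollary 3 give the exact answer for univariate multipliers:

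*In bidegree $(m,n)$, a multiplier in the second variable of degree at most $m^2n/4$ suffices. This bound is attained whenever $m$ and $n$ are even, and an explicit correction gives the optimal bound in all other cases.*

### 1.1 State of the art

A univariate quaternionic polynomial is always a product of linear factors [6]. In two variables, such a factorization requires the norm to be a product of univariate polynomials. Skopenkov and Krasauskas [15, Lemma 2.9] proved that this condition suffices if the degree in one variable is one. Uniqueness in that case is studied in [10]. The condition does not suffice in bidegree $(2,2)$, by an example of Beauregard [2].

Lercher and Schröcker [11, Theorem 3.1] showed that the condition always suffices after multiplication by a suitable univariate real polynomial. Their algorithm also yields an a posteriori test for whether a multiplier is needed. To our knowledge, the optimal degree of the multiplier has not been determined before. The work closest to ours is [4], whose factorization theorem detects a linear univariate factor at either end of a polynomial of arbitrary bidegree.

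Several of our tools are borrowed. Ojanguren and Sridharan [12] found non-free projective ideals in bivariate polynomial rings over division rings. Knus, Parimala and Sridharan [9] related such ideals in the quaternionic case to vector bundles on the projective plane, and we use the same idea on $\mathbb P^1\times\mathbb P^1$. The algebraic half of Theorem I imitates the classical treatment of divisors of primitive integral quaternions [3]. Degree vectors of oriented graphs, which underlie Theorem II(a), also occur for matrix polynomials with a reducible spectral curve [8]. Theorem III uses the standard method of counting sign patterns [1, 16].

### 1.2 The factorization theorem

In $\mathbb H[s,t]$ the variables are central. We write $Q^*$ for the conjugate of $Q$ and $N(Q):=QQ^*\in\mathbb R[s,t]$ for its *norm*. The *bidegree* of $Q$ is $(\deg_sQ,\deg_tQ)$. We call $Q$ *primitive* if its four real components have no common non-constant factor.

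Let $\mathfrak i\in\mathbb C$ be the imaginary unit. We identify $\mathbb H\otimes\mathbb C$ with the complex $2\times2$ matrices by
$$
\mathbf i=\begin{pmatrix}\mathfrak i&0\\0&-\mathfrak i\end{pmatrix},\qquad
\mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
so that the norm becomes the determinant. For a non-zero row vector $u\in\mathbb C^2$, the equation $uh=0$ defines a line on the null quadric $\{N(h)=0\}\subset\mathbb P^3$. These lines are the *right generators* of [4].

Let $Q$ be primitive of bidegree $(m,n)$, and read it as a matrix of forms on $Y:=\mathbb P^1\times\mathbb P^1$. Let $Z\subset Y$ be the scheme $uQ=0$. It consists of the preimage of a right generator together with the base points of $Q$. A curve in $Z$ is a component of $N(Q)=0$, and $Q$ has generic rank one on each such component. Hence $Z$ is finite, of length $2mn$, for all but finitely many generators. We always choose $u$ in this way.

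A *norm divisor* of $Q$ is a divisor $P\in\mathbb R[s,t]$ of $N(Q)$ that is non-negative on $\mathbb R^2$. Its bidegree has the form $(2a,2b)$. Let $\ell(P)$ be the length of $Z\cap\{P=0\}$ in $Y$. The *defect* of $P$ is
$$
\delta(P):=an+bm-ab-\tfrac12\,\ell(P).
$$

**Theorem I.** *Let $Q\in\mathbb H[s,t]$ be primitive and let $P$ be a norm divisor of bidegree $(2a,2b)$.*

**(a)** *The defect $\delta(P)$ is a non-negative integer that does not depend on $u$.*

**(b)** *The following are equivalent:*

- *(i) $Q=HF$ for some $H,F\in\mathbb H[s,t]$ with $N(F)=P$.*
- *(ii) $P\mid QX$ for some non-zero $X\in\mathbb H[s,t]$ with $\deg_sX\le a$ and $\deg_tX\le b$.*
- *(iii) $\delta(P)=0$.*

*The factor $F$ is unique up to left multiplication by a unit quaternion.*

Condition (ii) is a homogeneous linear system, and any non-zero solution gives $F=X^*$ after scaling. Condition (iii) says that the curve $P=0$ contains as much of $Z$ as (a) permits. Left factors are found by applying the theorem to $Q^*$.

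**Remark 1.** For $P=(t-q)(t-\bar q)$, the defect is the degree of the map $s\mapsto\ker Q(s,q)$; see §3. It vanishes if and only if $Q(s,q)$ stays in one left generator. For $Q=\sum Q_is^i$ this means that $P\mid Q_iQ_j^*$ for all $i,j$. Thus [4, Theorem I and Corollary 1] is the case $(a,b)=(0,1)$.

The proof of (i)⇔(ii) works in any number of variables. Primitivity cannot be dropped: if $Q=P$ is real, then (ii) always holds, whereas (i) says that $P$ is a sum of four squares. ◁

**Corollary 1.** *Let $Q$ be primitive and let $N(Q)=P_r\cdots P_1$ be a product of norm divisors. There is a factorization $Q=F_r\cdots F_1$ with $N(F_k)=P_k$ for all $k$ if and only if $\delta(P_k\cdots P_1)=0$ for all $k<r$.*

**Corollary 2.** *Suppose that $Q$ has no zero on $Y$, and let $P,P'$ be norms of right factors of $Q$. Then their non-negative greatest common divisor $g$ and $PP'/g$ are norms of right factors as well. Moreover, either one of $P,P'$ divides the other, or $P/g$ and $P'/g$ are univariate in the same variable.*

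### 1.3 Products of linear factors

A polynomial is *completely factorizable* if it is a non-zero constant times a product of factors $s-h$ and $t-h$ with $h\in\mathbb H$. A *multiplier* of $Q$ is a real polynomial $K$ such that $KQ$ is completely factorizable. We say that $Q$ has *split norm* if $N(Q)=A(s)B(t)$. This is necessary for a multiplier to exist.

Let $Q$ be primitive with split norm and bidegree $(m,n)$, where $m,n\ge1$. Then $A$ and $B$ have no real roots, since otherwise $Q$ would vanish on a real line. After scaling $Q$, we write $A=A_1\cdots A_m$ and $B=B_1\cdots B_n$ with monic irreducible real quadratics. Put
$$
\delta_{k,l}:=\delta(A_1\cdots A_kB_1\cdots B_l),\qquad
d_i:=\delta_{i,0}-\delta_{i-1,0},\qquad
e_j:=\delta_{m,j-1}-\delta_{m,j}.
$$
We call $(d,e)\in\mathbb Z^m\times\mathbb Z^n$ the *type* of $Q$, and we set
$$
\mu(d,e):=\sum_j e_j(m-e_j)-\sum_{i<i'}|d_i-d_{i'}|.
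$$

**Remark 2.** Renumbering the quadratic factors only permutes the entries of $d$ and of $e$. If $A_i$ is a simple factor with root $p$, then $d_i$ is the degree of $t\mapsto\ker Q(p,t)$. If $B_j$ is a simple factor with root $q$, then $e_j$ is the degree of $s\mapsto\operatorname{im}Q(s,q)$. These facts are proved in §3. ◁

**Theorem II.** *Consider primitive polynomials $Q$ of bidegree $(m,n)$ with split norm.*

**(a)** *A pair $(d,e)$ occurs as a type if and only if some $m\times n$ matrix of zeros and ones has row sums $d$ and column sums $e$.*

**(b)** *Every $Q$ of type $(d,e)$ has a multiplier in $\mathbb R[t]$ of degree at most $\mu(d,e)$. Every type contains a polynomial that has no multiplier in $\mathbb R[t]$ of smaller degree.*

**(c)** *If $d$ and $e$, arranged in decreasing order, are conjugate partitions, then $Q$ is completely factorizable. The converse holds if $Q(p,q)\neq0$ whenever $A(p)=B(q)=0$.*

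Without the last hypothesis, complete factorizability is still decided by Corollary 1, applied to the orderings of the quadratics $A_i$ and $B_j$.

**Example 3.** Beauregard's polynomial
$$
Q=(t^2-\mathbf i)s^2+2\,\mathbf j\,st+\mathbf i\,t^2-1
$$
has norm $(s^4+1)(t^4+1)$. If $s^4=-1$ or $t^4=-1$, then one diagonal entry of $Q$ equals $-2$, while the off-diagonal entries are $\pm2st$. Hence $Q$ has no zero on these lines, $d=e=(1,1)$ and $\mu(d,e)=2$. By Theorem II, $Q$ is not completely factorizable, but has a multiplier of degree at most two. This accounts for the factorization of $(t^2+1)Q$ in [15, Example 2.11]. ◁

### 1.4 Application to optimal multipliers

Maximizing over all types gives the sharp form of [11, Theorem 3.1].

**Corollary 3.** *Let $r$ be the remainder of $m\lfloor n/2\rfloor$ modulo $n$. Every primitive polynomial of bidegree $(m,n)$ with split norm has a multiplier in $\mathbb R[t]$ of degree at most*
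$$
\kappa(m,n):=\frac{m^2\lfloor n^2/4\rfloor-r(n-r)}{n}.
$$
*This bound is optimal for all $m,n\ge1$.*

The values $\kappa(m,1)=\kappa(1,n)=0$ recover the result of Skopenkov and Krasauskas quoted in §1.1. For even $n$ we have $\kappa(m,n)=n\lfloor m^2/4\rfloor$.

Large multipliers remain necessary even if they may depend on both variables.

**Theorem III.** *For all $m,n\ge1$ there is a primitive polynomial of bidegree $(m,n)$ with split norm all of whose multipliers in $\mathbb R[s,t]$ have total degree at least*
$$
\frac{mn}{4\log_2(8mn)}-m-n.
$$

We do not determine the optimal bound for these more general multipliers. In bidegree $(n,n)$, our results place its order of growth between $n^2/\log n$ and $n^3$.

### 1.5 Overview

In §2 we identify the defect with half of a second Chern class and deduce Theorem I and Corollaries 1 and 2. In §3 we translate products of linear factors into paths in a product of trees and construct a short path. In §4 we build a polynomial from any matrix of zeros and ones and show that it admits no shorter path. The remaining results are assembled in §5.

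## 2 Factors and vector bundles

This section proves Theorem I by attaching a vector bundle to each norm divisor.

Let $V:=\mathbb C(s,t)^2$ and $\rho(v_1,v_2):=(-\bar v_2,\bar v_1)$, where the bar conjugates coefficients. The map $\rho$ is antilinear and $\rho^2=-1$. The elements of $\mathbb H[s,t]$ are the polynomial matrices that commute with $\rho$, that is, those with columns of the form $(v,\rho v)$.

We view $\mathcal O(a,b)$ as the sheaf of functions on $Y$ with poles of order at most $a$ along $s=\infty$ and at most $b$ along $t=\infty$. A rank two locally free subsheaf $E$ of the constant sheaf $V$ is *admissible* if $c_1(E)=0$ and $\rho(E)=E$, where $\rho$ covers the complex conjugation of $Y$. We put $\delta(E):=c_2(E)/2$. By Riemann–Roch,
$$
\chi(E(a,b))=2(a+1)(b+1)-2\delta(E).\tag{1}
$$

**Lemma 4.** *Let $E$ be admissible. Then $\delta(E)$ is a non-negative integer, and $E$ is trivial on all but finitely many lines $t=q$. The following are equivalent: $\delta(E)=0$; $E$ is trivial on every line $t=q$ with $\operatorname{Im}q>0$; $E$ is trivial.*

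*Proof.* Let $L$ be a real line of either ruling of $Y$, possibly at infinity. Write $E|_L\cong\mathcal O(k)\oplus\mathcal O(-k)$ with $k\ge0$. If $k>0$, then the subbundle $\mathcal O(k)$ is unique and hence $\rho$-invariant. Its fiber at a real point is then a one-dimensional complex space with an antilinear map of square $-1$, which is impossible. Thus $E|_L$ is trivial.

Let $\pi\colon Y\to\mathbb P^1$ be the projection to $t$, and let $\mathcal F:=E(-1,0)$. The sheaf $\pi_*\mathcal F$ is torsion free and generically zero, so it vanishes. The fiber of $R^1\pi_*\mathcal F$ at $q$ is $H^1(\mathcal F|_{t=q})$, which is zero if and only if $E$ is trivial on $t=q$. Hence $R^1\pi_*\mathcal F$ has finite support, and its length is
$$
h^1(\mathcal F)=-\chi(\mathcal F)=2\delta(E).
$$
This number is even, because $\rho$ makes $H^1(\mathcal F)$ a vector space over $\mathbb H$.

It follows that $\delta(E)=0$ if and only if $E$ is trivial on all fibers of $\pi$. By symmetry it suffices to test the fibers with $\operatorname{Im}q>0$. In that case $E=\pi^*\pi_*E$, and restriction to the real line $s=0$ shows that $\pi_*E$ is trivial. Conversely, a trivial bundle has $c_2=0$. ∎

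For a norm divisor $P$ of bidegree $(2a,2b)$, let $E_P\subset\mathcal O(a,b)^2$ be the sheaf of vectors $v$ with $Qv\equiv0\pmod P$.

**Lemma 5.** *The sheaf $E_P$ is admissible and $\delta(E_P)=\delta(P)$.*

*Proof.* Let $C\subset Y$ be the divisor $P=0$. At the generic point of a component of $C$, one entry of $uQ$ is a unit. Since $P\mid\det Q$, each row of $Q$ is there congruent modulo $P$ to a multiple of $uQ$. As $C$ has no embedded points, we obtain an exact sequence
$$
0\to E_P\to\mathcal O(a,b)^2\xrightarrow{\ uQ\ }\mathcal O_C(m+a,n+b)\to\mathcal O_{Z\cap C}\to0.\tag{2}
$$
The sheaf $E_P$ is defined by conditions in codimension one. It is therefore reflexive, and hence locally free [7, §1]. It is $\rho$-invariant, and (2) gives $c_1(E_P)=0$. Finally,
$$
\chi(E_P)=2(a+1)(b+1)-\bigl(2a(n+1)+2b(m+1)\bigr)+\ell(P)=2-2\delta(P).
$$
Now compare with (1). ∎

*Proof of Theorem I.* Assertion (a) follows from Lemmas 4 and 5, as $E_P$ does not depend on $u$.

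(i)⇒(ii): Take $X=F^*$.

(ii)⇒(i): Write $QX=PH$. Then $N(X)\,Q=PHX^*$, so $P\mid N(X)$ because $Q$ is primitive. By the degree bounds, we may scale $X$ so that $N(X)=P$. Then $Q=HX^*$.

(i)⇒(iii): The columns of $F^*$ define an injective map $\mathcal O^2\to E_P$. Its determinant is a non-zero section of a trivial line bundle, so the map is an isomorphism.

(iii)⇒(ii): By Lemma 4, $E_P$ has a non-zero global section $v$. Take $X=(v,\rho v)$.

For uniqueness, let $F,F'$ be right factors with norms $P,P'$, and assume only that $P'\mid P$. On the affine plane we have $E_P\subset E_{P'}$, and the columns of $F'^*$ form a basis of $E_{P'}$. Hence $F^*=F'^*D$ for a polynomial matrix $D$, which commutes with $\rho$. Thus $F'$ is a right factor of $F$. If $P=P'$, then $N(D)=1$, so $D$ is a unit quaternion. ∎

*Proof of Corollary 1.* Necessity is immediate from Theorem I. Conversely, the theorem yields right factors with norms $P_k\cdots P_1$. By the last paragraph of its proof, each of them is a right factor of the next. ∎

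*Proof of Corollary 2.* Since $Q$ has no zeros, we can choose $u$ so that no point of $Z$ lies on two distinct components of $N(Q)=0$. Near each point of $Z$, one of $P,P'$ then divides the other. Hence
$$
\ell(g)+\ell(PP'/g)=\ell(P)+\ell(P').
$$
Let $(2a',2b')$ and $(2a'',2b'')$ be the bidegrees of $P/g$ and $P'/g$. By the definition of the defect,
$$
\delta(g)+\delta(PP'/g)=\delta(P)+\delta(P')-(a'b''+a''b')=-(a'b''+a''b').
$$
Theorem I(a) forces both defects on the left, and both products on the right, to vanish. This gives all assertions. ∎

## 3 Multipliers and paths in trees

We now prove the upper bound for multipliers (Proposition 8). Throughout this section $Q$ is as in §1.3.

An *upper line* is a line $s=p$ or $t=q$ with $\operatorname{Im}p>0$ or $\operatorname{Im}q>0$, respectively. For an upper line $L$, let $R_L\subset\mathbb C(s,t)$ be its valuation ring, with maximal ideal $\mathfrak m$. The homothety classes of $R_L$-lattices in $V$ are the vertices of a tree $T_L$, in which the neighbors of $[\Lambda]$ correspond to the lines in $\Lambda/\mathfrak m\Lambda$ [14, II.1]. We speak of *$s$-trees* and *$t$-trees*, and write $o:=[R_L^2]$.

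A *state* $z=(z_L)$ is a choice of a vertex in each tree, with $z_L=o$ for almost all $L$. We write $z=(x,y)$, where $x$ collects the vertices in the $s$-trees and $y$ those in the $t$-trees. The state all of whose vertices are $o$ is also denoted by $o$.

Given $z$, prescribe along each upper line $L$ a lattice $\Lambda_L$ in the class $z_L$, equal to $R_L^2$ for almost all $L$. Prescribe $\rho\Lambda_L$ along the conjugate line $\bar L$, and the standard lattice along every other curve. These conditions define a $\rho$-invariant vector bundle with even first Chern class. A twist of it is an admissible bundle $E_z$, whose isomorphism class depends only on $z$. Put $\delta(z):=\delta(E_z)$.

A *step* moves one vertex $z_L$ to a neighbor. Its *slope* is the resulting change of $\delta$.

**Lemma 6.**

**(a)** *The steps from $z$ in $T_L$ correspond to the line subbundles $\mathcal M\subset E_z|_L$. The slope of such a step is $-\deg\mathcal M$.*

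**(b)** *If the other vertices are fixed, then $\delta$ is convex along geodesics of $T_L$.*

**(c)** *A step in $T_{L'}$ with $L'\neq L$ changes the slope of a given oriented edge of $T_L$ by at most the intersection number $L\cdot L'\in\{0,1\}$.*

*Proof.* Write $E=E_z$.

(a) A line in the generic fiber of $E|_L$ extends uniquely to a subbundle $\mathcal M$. Let $E'$ be the kernel of
$$
E\to(E|_L/\mathcal M)\oplus(E|_{\bar L}/\rho\mathcal M).
$$
The bundle of the new state is $E'(L)$. Both quotients have degree $k:=-\deg\mathcal M$, so by (1)
$$
\chi(E'(L))=\chi(E(L))-2(k+1)=2-2(\delta(z)+k).
$$

(b) Two distinct line subbundles give an injection $\mathcal M_1\oplus\mathcal M_2\to E|_L$. Hence the slopes of two distinct steps from $z$ in $T_L$ have non-negative sum.

(c) Let $E'$ be as in (a) for the step in $T_{L'}$, so that $E(-L'-\bar L')\subset E'\subset E$. The given edge defines subbundles $\mathcal M\subset E|_L$ and $\mathcal M'\subset E'|_L$ with
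$$
\mathcal M(-L'-\bar L')\subset\mathcal M'\subset\mathcal M.
$$
Therefore $|\deg\mathcal M'(L')-\deg\mathcal M|\le L\cdot L'$. ∎

A non-zero $W\in\mathbb H[s,t]$ with split norm acts on the states, and its real factors act trivially. Suppose that $W$ is primitive. As a matrix of forms, it is then invertible outside the upper lines and their conjugates. So it maps $E_z$ isomorphically onto a twist of $E_{Wz}$. The twist is trivial because both first Chern classes vanish. Hence $\delta(Wz)=\delta(z)$.

Put $z(W):=W^{-1}o$, so that $\delta(z(W))=0$. For primitive $W$, the Smith normal form over $R_L$ shows that the geodesic from $o$ to $z(W)_L$ consists of the classes of
$$
\{v\in R_L^2: Wv\in\mathfrak m^kR_L^2\},\qquad 0\le k\le\operatorname{ord}_LN(W).
$$
A numbering of the $A_i$ and $B_j$ therefore defines states $(x_k,y_l)$ on the geodesics from $o$ to $z(Q)=(x_m,y_n)$. The bundle of $(x_k,y_l)$ is $E_{A_1\cdots A_kB_1\cdots B_l}$, so $\delta(x_k,y_l)=\delta_{k,l}$.

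By Lemma 6(c), the $d_i$ are the slopes at $y=o$ of the $m$ edges leading from $o$ to $x_m$, whatever the numbering. Likewise the $-e_j$ are the slopes at $x=x_m$ of the $n$ edges leading from $o$ to $y_n$. Slopes do not decrease along a geodesic, so we can number the $A_i$ such that $d_1\le\dots\le d_m$.

The first step from $o$ towards $Q^{-1}o$ in $T_L$ is given by the kernel of $Q|_L$. The first step towards $Qo$ is given by its image. Together with Lemma 6(a) and the invariance of $\delta$ under $Q$, this proves the statements on degrees in Remarks 1 and 2.

A *flat path* is a finite sequence of steps through states with $\delta=0$.

**Lemma 7.**

**(a)** *A flat path from $o$ to $z(Q)$ with $m$ steps in $s$-trees and $n+2g$ steps in $t$-trees yields a multiplier in $\mathbb R[t]$ of degree $2g$.*

**(b)** *If $K\in\mathbb R[t]$ is a multiplier, then some flat path from $o$ to $z(Q)$ has exactly $\operatorname{ord}_L(K^2AB)$ steps in each $T_L$. For a suitable numbering of the $A_i$, its $x$-part runs through $x_0,\dots,x_m$.*

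*Proof.* Let $L$ be the upper line $t=q$. By Lemma 6(a), the steps of slope zero from $o$ in $T_L$ correspond to constant lines $\mathbb Cv\subset\mathbb C^2$. The conditions $hv=qv$ and $h\rho v=\bar q\rho v$ define a quaternion $h$, and the step ends at $z(t-h)$. Every $h\in\mathbb H$ with $N(t-h)=(t-q)(t-\bar q)$ arises in this way. The same holds for $s$-trees.

Applying $W^{-1}$, we see that the steps of slope zero from $z(W)$ lead exactly to the states $z((s-h)W)$ and $z((t-h)W)$ with $h\notin\mathbb R$. Thus flat paths starting at $o$ correspond to products $W$ of non-real monic linear factors.

Such a path ends at $z(Q)$ if and only if $z(WQ^*)=o$, that is, if and only if the primitive part of $WQ^*$ is constant. This means that $cW=KQ$ for a non-zero $c\in\mathbb H$ and a real rational function $K$. Since $Q$ is primitive, $K$ is a polynomial.

Assertion (a) follows by comparing bidegrees. For (b), first cancel the real linear factors in the factorization of $KQ$; they divide $K$ by primitivity. Then compare norms. In each $s$-tree the number of steps equals the distance between the endpoints, so the path follows the geodesic. ∎

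Write $\xi_+:=\max(\xi,0)$. For a given numbering, put
$$
c_k:=d_1+\dots+d_k-\sum_j(e_j-m+k)_+\qquad(1\le k\le m).
$$

**Proposition 8.** *For every numbering we have $0\le e_j\le m$, $\sum d_i=\sum e_j$ and $c_k\ge0$. Moreover, $Q$ has a multiplier in $\mathbb R[t]$ of degree at most $2(c_1+\dots+c_m)$.*

*Proof.* Orient the edges of the $t$-trees away from $o$. Let $\sigma_k(\varepsilon)$ be the slope of the edge $\varepsilon$ when $x=x_k$, and put $\sigma_k^-:=(-\sigma_k)_+$. By Lemma 6 and $\delta(o)=0$, these numbers are well defined and
$$
\sigma_0(\varepsilon)\ge0,\qquad|\sigma_k(\varepsilon)-\sigma_{k-1}(\varepsilon)|\le1.\tag{3}
$$
We have $\delta(x_k,y)=\delta(x_k,o)+\sum_Lf_{k,L}(y_L)$, where $f_{k,L}(v)$ is the sum of $\sigma_k$ over the geodesic from $o$ to $v$.

The function $f_{k,L}$ is integer valued, convex and bounded below. Its minimizers therefore form a non-empty subtree $S_{k,L}$, and it increases strictly as one moves away from this subtree. By Lemma 6(a), $y_L\in S_{k,L}$ if and only if $E_{(x_k,y)}|_L$ is trivial. Lemma 4 now shows that $o\in S_{k,L}$ for almost all $L$, and that
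$$
\delta(x_k,y)=0\iff y_L\in S_{k,L}\text{ for all }L.\tag{4}
$$

The edges with $\sigma_k<0$ are those on the geodesics from $o$ to the subtrees $S_{k,L}$. Hence (4) gives
$$
\sum_\varepsilon\sigma_k^-(\varepsilon)=\delta(x_k,o)=d_1+\dots+d_k.
$$
Since $\delta(x_m,y_n)=0$, the edges with $\sigma_m<0$ are among the $n$ edges from $o$ to $y_n$, and these $n$ edges have slopes $-e_j\le0$. Thus $\sum d_i=\sum e_j$, and $e_j\le m$ by (3). Furthermore, $c_k=\sum_\varepsilon c_k(\varepsilon)$, where
$$
c_k(\varepsilon):=\sigma_k^-(\varepsilon)-\bigl(\sigma_m^-(\varepsilon)-m+k\bigr)_+ .
$$
By (3), each $c_k(\varepsilon)$ is non-negative.

Next we construct a flat path. The subtrees $S_{k-1,L}$ and $S_{k,L}$ intersect. Otherwise an edge on the geodesic from the first to the second would have slope at least $1$ at $x_{k-1}$ and at most $-1$ at $x_k$, contrary to (3).

Start at $o$ and proceed in stages $1,\dots,m+1$. Stage $k\le m$ begins at a state $(x_{k-1},y)$ with $\delta=0$. Move each $y_L$ along the geodesic to the nearest vertex of $S_{k,L}$. This geodesic stays in $S_{k-1,L}$, because the two subtrees intersect. Then step from $x_{k-1}$ to $x_k$. In stage $m+1$, move to $y_n$ along geodesics, which lie in the subtrees $S_{m,L}$. Only finitely many trees are involved, and the path is flat by (4).

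This path has $m$ steps in $s$-trees and $n+2g$ steps in $t$-trees, where $g$ counts the steps against the orientation. Consider such a step along $\varepsilon$ in stage $l$. The previous traversal of $\varepsilon$ followed the orientation and took place in a stage $k<l$. By construction,
$$
\sigma_{k-1}(\varepsilon)=0,\qquad\sigma_k(\varepsilon)<0,\qquad\sigma_{l-1}(\varepsilon)=0.
$$
From (3) we obtain $\sigma_k(\varepsilon)=-1$ and $\sigma_m^-(\varepsilon)\le m-l+1\le m-k$. Hence $c_k(\varepsilon)=1$. Different steps against the orientation give different pairs $(\varepsilon,k)$, so $g\le\sum_kc_k$. Lemma 7(a) finishes the proof. ∎

Summing the definition of $c_k$ and using $\sum d_i=\sum e_j$, we find
$$
2\sum_{k=1}^mc_k=\sum_je_j(m-e_j)-\sum_{i<i'}(d_{i'}-d_i)\ \ge\ \mu(d,e),\tag{5}
$$
with equality if $d_1\le\dots\le d_m$.

## 4 Polynomials of prescribed type

Here we construct the examples that show sharpness (Proposition 11). Fix an $m\times n$ matrix $M$ of zeros and ones, and put $C_j:=\{i:M_{ij}=1\}$. Near the point $(i,j)$ our polynomial will resemble a product of two linear factors, in the order dictated by $M_{ij}$.

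For parameters $\alpha\in\mathbb R^m$ and $\beta\in\mathbb R$, set
$$
\xi_i:=\frac{\alpha_i}{s-i},\qquad\eta_j:=\frac{\beta}{t-j},\qquad
U:=1+\mathbf i\sum_i\xi_i+\mathbf j\sum_j\eta_j+\sum_{i,j}w_{ij}\,\xi_i\eta_j .
$$
The parameters always lie in a sufficiently small cube around the origin.

**Lemma 9.** *There are real analytic functions $w_{ij}(\alpha,\beta)\in\mathbb H$ with $w_{ij}(0,0)=(2M_{ij}-1)\,\mathbf k$ such that*
$$
N(U)=\Bigl(1+\bigl(\textstyle\sum_i\xi_i\bigr)^2\Bigr)\Bigl(1+\bigl(\textstyle\sum_j\eta_j\bigr)^2\Bigr).\tag{6}
$$

*Proof.* In the difference of the two sides, every monomial has degree one or two in the $\xi_i$ and degree one or two in the $\eta_j$. We eliminate products with distinct indices by means of
$$
(i-i')\,\xi_i\xi_{i'}=\alpha_{i'}\xi_i-\alpha_i\xi_{i'},\qquad
(j-j')\,\eta_j\eta_{j'}=\beta(\eta_j-\eta_{j'}).
$$
The difference becomes a combination of the $4mn$ terms $\xi_i\eta_j$, $\xi_i^2\eta_j$, $\xi_i\eta_j^2$, $\xi_i^2\eta_j^2$, with real coefficients that are polynomial in $(\alpha,\beta,w)$.

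Write $w_{ij}=w^0+w^1\mathbf i+w^2\mathbf j+w^3\mathbf k$. At $\alpha=0$, $\beta=0$, the four coefficients belonging to $(i,j)$ are
$$
2w^0,\qquad2w^1,\qquad2w^2,\qquad N(w_{ij})-1.
$$
Both $\mathbf k$ and $-\mathbf k$ are non-degenerate zeros of this system. The implicit function theorem gives the result. ∎

The same theorem shows that $\sum\xi_i=-\mathfrak i$ and $\sum\eta_j=-\mathfrak i$ have solutions
$$
p_i=i+\alpha_i\zeta_i(\alpha)\quad(\alpha_i\ne0),\qquad q_j=j+\beta\omega_j(\beta)\quad(\beta\neq0).
$$
Here $\zeta_i$ and $\omega_j$ are analytic on the whole cube and equal $\mathfrak i$ at the origin. We use the same formula for $p_i$ when $\alpha_i=0$. Let $A_i$ and $B_j$ be the monic real quadratics with roots $p_i,\bar p_i$ and $q_j,\bar q_j$. For index sets $I$ and $J$, we write $A_I$ and $B_J$ for the corresponding products.

Let $G\subset\{1,\dots,m\}$ be non-empty. We call the parameters *positive on $G$* if $\beta>0$, $\alpha_i>0$ for $i\in G$, and $\alpha_i=0$ for $i\notin G$. In this case
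$$
Q_G:=U\cdot\prod_{i\in G}(s-i)\prod_j(t-j)
$$
is a polynomial of bidegree $(|G|,n)$ with norm $A_GB_1\cdots B_n$. It is primitive, because its norm is squarefree. For $G=\{1,\dots,m\}$ we denote it by $Q^M$.

**Lemma 10.** *For $Q_G$ and all $I\subset G$, $J\subset\{1,\dots,n\}$, we have*
$$
\delta(A_IB_J)=\sum_{i\in I}\sum_jM_{ij}+\sum_{j\in J}|G\setminus C_j|-|I|\,|J|.
$$
*In particular, the type of $Q^M$ consists of the row sums and the column sums of $M$.*

*Proof.* For $|\zeta|,|\omega|\le2$, consider
$$
U_{ij}(\zeta,\omega):=\zeta\omega\,U(i+\alpha_i\zeta,\ j+\beta\omega).
$$
This function extends analytically to all small parameters, including those with $\alpha_i=0$ or $\beta=0$. At the origin of the parameter space,
$$
U_{ij}=\begin{cases}(\zeta+\mathbf i)(\omega+\mathbf j)&\text{if }M_{ij}=1,\\(\omega+\mathbf j)(\zeta+\mathbf i)&\text{if }M_{ij}=0.\end{cases}\tag{7}
$$
Take $u=(1,1)$. The zeros of $uU_{ij}$ are then $(\zeta,\omega)=\pm(-1,\mathfrak i)$ in the first case and $\pm(\mathfrak i,1)$ in the second. They are simple, so they persist for small parameters.

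Every component of $N(Q_G)=0$ passes through one of these charts, so $Z$ is finite. We have found $2|G|n$ distinct points of $Z$, and hence all of $Z$. Each of them lies on $N(Q_G)=0$. The two points in the chart $(i,j)$ lie only on $B_j=0$ if $M_{ij}=1$, and only on $A_i=0$ if $M_{ij}=0$. Consequently
$$
\tfrac12\,\ell(A_IB_J)=\sum_{i\in I}\Bigl(n-\sum_jM_{ij}\Bigr)+\sum_{j\in J}|G\cap C_j|.
$$
Insert this into the definition of the defect. ∎

**Proposition 11.** *There are positive parameters for which $Q^M$ has the following property. For every numbering of the $A_i$, there are at least $c_1+\dots+c_m$ upper lines $t=q$ with $B(q)\ne0$ on which one of the bundles $E_{A_1\cdots A_k}$ is non-trivial.*

*Proof.* Fix $j$, and let $\omega$ range over the disc $\Delta:=\{|\omega-\mathfrak i|\le\frac12\}$. With $u=(1,1)$, define the row vectors
$$
r_i^+(\omega):=uU_{ij}(\zeta_i,\omega),\qquad r_i^-(\omega):=uU_{ij}(\bar\zeta_i,\omega).
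$$
By (7), they have no zeros in $\Delta$. For $I\subset\{1,\dots,m\}$, let $D_I(\omega)$ be the determinant of the linear map
$$
\Phi_I(\omega)\colon\{v\in\mathbb C[s]^2:\deg v<|I|\}\to\mathbb C^{2|I|},\qquad
v\mapsto\bigl(r_i^+v(p_i),\ r_i^-v(\bar p_i)\bigr)_{i\in I},
$$
with $D_\varnothing=1$. It is holomorphic in $\omega$ and analytic in the parameters.

Suppose that $i\in I$ and $\alpha_i=0$. Writing $v=v_0+(s-i)v_1$ with constant $v_0$ makes $\Phi_I$ block triangular. Hence
$$
D_I=\gamma\,D_{\{i\}}\,D_{I\setminus\{i\}}\tag{8}
$$
with $\gamma\ne0$ independent of $\omega$. At the origin, (7) gives $D_{\{i\}}=4(\omega^2+1)$ for $i\in C_j$ and $D_{\{i\}}=4(\omega^2-1)$ otherwise. So for all small parameters, $D_I$ has exactly $|I\cap C_j|$ zeros in $\Delta$, counted with multiplicity, and none on the boundary. From now on we fix a small $\beta>0$.

**Claim 1.** *If $\alpha_i=0$, then $D_{\{i\}}$ has no zero in $\Delta$ other than $\omega_j$.*

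At a zero $\omega$, the non-zero rows $r_i^+$ and $r_i^-$ are proportional. Hence the singular matrices $U_{ij}(\zeta_i,\omega)$ and $U_{ij}(\bar\zeta_i,\omega)$ have the same kernel. For $\alpha_i=0$, the matrix $U_{ij}$ has degree at most one in $\zeta$. It is therefore singular for all $\zeta$. By (6), its determinant at $\zeta=0$ is $\omega^2\bigl(1+(\sum_{j'}\eta_{j'})^2\bigr)$. This forces $\omega=\omega_j$ and proves Claim 1.

For $I\subset G$ put
$$
a:=|I\cap C_j|,\qquad b:=|G\setminus(I\cup C_j)|,\qquad\text{so that}\quad a-b=|I|-|G\setminus C_j|.
$$

**Claim 2.** *Let the parameters be positive on $G$. Then $D_I(\omega)=0$ if and only if the bundle $E_{A_I}$ of $Q_G$ is non-trivial on the line $L\colon t=j+\beta\omega$. If $a>b$, then $D_I$ vanishes at $\omega_j$ to order at least $a-b$. If $a=b$, then $D_I(\omega_j)\neq0$.*

At the points of $L\cap\{A_I=0\}$, the values of $uQ_G$ are non-zero multiples of the $r_i^\pm$. So (2) is a short exact sequence near $L$. It stays exact on $L$, which is transversal to $A_I=0$. Thus
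$$
\ker\Phi_I(\omega)=H^0\bigl(E_{A_I}|_L(-1)\bigr),
$$
which gives the first assertion. By Lemma 10, the step from $A_I$ to $A_IB_j$ has slope $b-a$. By Lemma 6(a), the restriction of $E_{A_I}$ to $t=q_j$ has a line subbundle of degree $a-b$. For $a\ge b$ it follows that $\dim\ker\Phi_I(\omega_j)=a-b$. This proves Claim 2.

Let $\Omega_G$ be the cube of all small $\alpha$ with $\alpha_i=0$ for $i\notin G$. By the identity theorem, the bound on the vanishing order in Claim 2 holds on all of $\Omega_G$. Let $\Psi_{G,I}$ be the monic polynomial in $\omega$ whose roots are the zeros in $\Delta$ of
$$
D_I/(\omega-\omega_j)^{(a-b)_+}.
$$
It has degree $\min(a,b)$. Its coefficients are analytic on $\Omega_G$, since the power sums of its roots are contour integrals over $\partial\Delta$. For $i\in G$, equation (8) and Claim 1 give
$$
\Psi_{G,I}=(\omega-\omega_j)^{\nu}\,\Psi_{G\setminus\{i\},\,I\setminus\{i\}}\qquad\text{on }\Omega_{G\setminus\{i\}},\tag{9}
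$$
where $\nu\in\{0,1\}$ is the difference of the degrees.

**Claim 3.** *For general $\alpha\in\Omega_G$, each $\Psi_{G,I}$ is non-zero at $\omega_j$ and has only simple roots. If $I\subsetneq I'\subset G$, then $\Psi_{G,I}$ and $\Psi_{G,I'}$ are coprime.*

Each assertion says that an analytic function on the connected set $\Omega_G$ is not identically zero, namely a value, a discriminant or a resultant. It therefore suffices to verify each assertion separately at one point. We use induction on $|G|$; the case $G=\varnothing$ is trivial.

*The value at $\omega_j$.* If $a=b$, apply Claim 2. Otherwise choose $i$ in the larger of the sets $I\cap C_j$ and $G\setminus(I\cup C_j)$. Then $\nu=0$ in (9), and the induction hypothesis applies.

*Simple roots.* Choose any $i\in G$. By the induction hypothesis and $\nu\le1$, the right side of (9) has simple roots at a general point of $\Omega_{G\setminus\{i\}}$.

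*Coprimality.* Let $a',b'$ be the numbers belonging to $I'$, so that $a-b<a'-b'$. We may assume that both polynomials have positive degree.

- If $a'>b'$, choose $i\in I\cap C_j$. Then $\nu=0$ for $I'$.
- If $a'\le b'$, then $a<b$. Choose $i\in G\setminus(I'\cup C_j)$. Then $\nu=0$ for $I$.

In both cases $I\setminus\{i\}\subsetneq I'\setminus\{i\}$, and at most one of the two polynomials acquires the root $\omega_j$ in (9). The induction hypothesis now proves Claim 3.

Finally take $G=\{1,\dots,m\}$, and choose a positive $\alpha$ that is general for all $j$, $I$ and $I'$. Given a numbering, let $I_k$ consist of its first $k$ indices. The discs $j+\beta\Delta$ are disjoint and lie in the upper half plane, and $q_j$ is the only root of $B$ in the $j$-th disc. By Claims 2 and 3, the roots of the polynomials $\Psi_{G,I_k}$, for all $j$ and $k$, give pairwise distinct lines of the required kind. Their number is
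$$
\sum_k\sum_j\Bigl(|I_k\cap C_j|-(e_j-m+k)_+\Bigr)=\sum_kc_k.\qquad∎
$$

## 5 The proofs of Theorems II and III

Besides §3 and §4, we need two results from the literature.

**Theorem A** (Gale [5], Ryser [13]). *Let $0\le d_1\le\dots\le d_m$ and $0\le e_1,\dots,e_n\le m$ be integers with $\sum d_i=\sum e_j$. They are the row and column sums of a matrix of zeros and ones if and only if*
$$
d_{k+1}+\dots+d_m\le\sum_j\min(e_j,m-k)\qquad\text{for }1\le k<m.
$$

**Theorem B** (Warren [16]). *Let $f_1,\dots,f_r$ be real polynomials of degree at most $D$ in $v\le r$ variables. At the points of $\mathbb R^v$ where none of them vanishes, they take at most $(4\mathrm eDr/v)^v$ different sign vectors. Here $\mathrm e$ is Euler's number.*

*Proof of Theorem II.* (a) Number the $A_i$ so that $d$ is non-decreasing. Proposition 8 gives $d_1\ge c_1\ge0$, $0\le e_j\le m$ and $\sum d_i=\sum e_j$. The inequalities $c_k\ge0$ are then exactly those of Theorem A. The converse is Lemma 10.

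(b) The upper bound follows from Proposition 8 and (5), applied to the same numbering.

For the lower bound, choose $M$ with row sums $d$ and column sums $e$, and let $Q^M$ be as in Proposition 11. Let $K\in\mathbb R[t]$ be a multiplier. Lemma 7(b) provides a numbering and a flat path whose $x$-part visits every $x_k$.

Let $L$ be an upper line $t=q$ with $K(q)B(q)\neq0$. The path makes no step in $T_L$, so (4) gives $o\in S_{k,L}$ for every $k$. In other words, all the bundles $E_{A_1\cdots A_k}$ are trivial on $L$. By Proposition 11, $K$ must therefore have at least $\sum c_k$ roots in the upper half plane. Since $K$ is real, (5) gives $\deg K\ge\mu(d,e)$.

(c) Let $d$ be non-decreasing. All $c_k$ vanish if and only if $d_k=|\{j:e_j>m-k\}|$ for all $k$, that is, if and only if $d$ and $e$ are conjugate. In that case Proposition 8 gives a constant multiplier.

Conversely, assume that $Q$ is completely factorizable and has no zero with $A=B=0$. Choose $u$ so that $Z$ avoids these finitely many points. Then $\ell(A'B')=\ell(A')+\ell(B')$ for all norm divisors $A'\mid A$ and $B'\mid B$. Hence
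$$
\delta_{k,l}=\delta_{k,0}+\delta_{0,l}-kl.
$$
By Lemma 7(b) with $K=1$, there is a flat path that follows the geodesic in every tree. After numbering the factors accordingly, it is a monotone lattice path from $(0,0)$ to $(m,n)$ on which $\delta_{k,l}=0$.

A step from $(i-1,l)$ to $(i,l)$ has slope $d_i-l$. A step from $(k,j-1)$ to $(k,j)$ has slope $m-k-e_j$. These slopes vanish along the path. So $d_i$ counts the $t$-steps before the $i$-th $s$-step, and $e_j$ counts the $s$-steps after the $j$-th $t$-step. These numbers form conjugate partitions. ∎

*Proof of Corollary 3.* By Theorem II, we have to show that the maximum of $\mu$ over all types is $\kappa(m,n)$.

Fix $\Sigma:=\sum d_i=\sum e_j\in\{0,\dots,mn\}$. Then $\mu$ is largest when the entries of $d$ differ by at most one and the same holds for $e$. This pair is a type: place the ones of the successive columns in cyclically consecutive rows. Let $r$ and $r'$ be the remainders of $\Sigma$ modulo $n$ and $m$. The resulting value of $\mu$ is
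$$
\varphi(\Sigma)=\psi(\Sigma)-r'(m-r'),\qquad\text{where}\quad
\psi(\Sigma):=\frac{\Sigma(mn-\Sigma)-r(n-r)}n .
$$
The increments are
$$
\psi(\Sigma+1)-\psi(\Sigma)=m-1-2\lfloor\Sigma/n\rfloor,\qquad
\varphi(\Sigma+1)-\varphi(\Sigma)=2\bigl(r'-\lfloor\Sigma/n\rfloor\bigr).
$$
Thus $\varphi$ is convex between consecutive multiples of $m$. Its maximum is therefore attained at such a multiple, where $\varphi=\psi$. The function $\psi$ is concave and invariant under $\Sigma\mapsto mn-\Sigma$. Hence the maximum is $\psi(m\lfloor n/2\rfloor)=\kappa(m,n)$. ∎

*Proof of Theorem III.* Consider the $2^{mn}$ polynomials $Q^M$ with all parameters $\alpha_i$ and $\beta$ equal to one small $\tau>0$. For $h\in\mathbb H$, let $\theta(h)$ be the product of the coefficients of $1$ and $\mathbf k$. By (7), the value $U(i+\tau,j+\tau)$ is close to $1+\mathbf i+\mathbf j+(2M_{ij}-1)\mathbf k$. So the signs of the $mn$ numbers
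$$
\theta\bigl(Q^M(i+\tau,j+\tau)\bigr)
$$
determine $M$.

Let $\lambda$ be the least integer such that every $Q^M$ has a multiplier of total degree at most $\lambda-m-n$. We must show that $4\lambda\log_2(8mn)\ge mn$, and we may assume that $4\lambda\le mn$.

After cancelling real linear factors, we have $KQ^M=cW$, where $W$ is a product of $k\le\lambda$ non-real monic linear factors. The coefficient of $s^mt^n$ in $Q^M$ is $1$, so $c$ is real. As $W$ has no real zeros, it gives the same $mn$ signs as $Q^M$.

There are $2^k$ choices for the variables of the $k$ factors. For each choice, the numbers $\theta(W(i+\tau,j+\tau))$ are polynomials of degree at most $2k$ in $4k$ real unknowns. Theorem B now gives
$$
2^{mn}\le\sum_{k=1}^{\lambda}2^k(2\mathrm e\,mn)^{4k}\le4^\lambda(2\mathrm e\,mn)^{4\lambda}\le(8mn)^{4\lambda}.
$$
Taking logarithms completes the proof. ∎

## References

[1] N. Alon. Tools from higher algebra. In *Handbook of Combinatorics*. Elsevier, 1995.

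[2] R.A. Beauregard. When is $F[x,y]$ a unique factorization domain? *Proc. Amer. Math. Soc.*, 117:67–70, 1993.

[3] J.H. Conway and D.A. Smith. *On Quaternions and Octonions*. A K Peters, 2003.

[4] J. Frischauf, N. Lubbes, and H.-P. Schröcker. Bivariate quaternionic factorizations and surfaces that decompose into two circles. arXiv:2608.11887, 2026.

[5] D. Gale. A theorem on flows in networks. *Pacific J. Math.*, 7:1073–1082, 1957.

[6] B. Gordon and T.S. Motzkin. On the zeros of polynomials over division rings. *Trans. Amer. Math. Soc.*, 116:218–226, 1965.

[7] R. Hartshorne. Stable reflexive sheaves. *Math. Ann.*, 254:121–176, 1980.

[8] A. Izosimov. Matrix polynomials, generalized Jacobians, and graphical zonotopes. Preprint, 2015.

[9] M.-A. Knus, R. Parimala, and R. Sridharan. Non-free projective modules over $\mathbb H[X,Y]$ and stable bundles over $\mathbb P_2(\mathbb C)$. *Invent. Math.*, 65:13–27, 1981.

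[10] J. Lercher, D.F. Scharler, H.-P. Schröcker, and J. Siegele. Factorization of quaternionic polynomials of bi-degree $(n,1)$. *Beitr. Algebra Geom.*, 2022. arXiv:2011.01744.

[11] J. Lercher and H.-P. Schröcker. A multiplication technique for the factorization of bivariate quaternionic polynomials. *Adv. Appl. Clifford Algebr.*, 32(1), 2022. arXiv:2105.08500.

[12] M. Ojanguren and R. Sridharan. Cancellation of Azumaya algebras. *J. Algebra*, 18:501–505, 1971.

[13] H.J. Ryser. Combinatorial properties of matrices of zeros and ones. *Canad. J. Math.*, 9:371–377, 1957.

[14] J.-P. Serre. *Trees*. Springer, 1980.

[15] M. Skopenkov and R. Krasauskas. Surfaces containing two circles through each point. *Math. Ann.*, 373:1299–1327, 2019.

[16] H.E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.*, 133:167–178, 1968.
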